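\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Om}{\Omega}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title[The sinh-Poisson equation and vortex equilibria]{On the sinh-Poisson equation and the equilibria of\\ any number of counter-rotating vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet problem
$$-\Delta u=\lambda(e^u-e^{-u})\ \mbox{ in }\Om,\qquad u=0\ \mbox{ on }\partial\Om,$$
in a smooth bounded planar domain with no symmetry. For every $N\ge2$ and every small $\lambda$ we find a solution whose positive and negative masses tend to $8\pi\lceil N/2\rceil$ and $8\pi\lfloor N/2\rfloor$ as $\lambda\to0$.

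\medskip

The blow up points solve a \emph{shadow system}, which is overdetermined unless all of them are simple. It follows that in a generic domain these solutions have exactly $N$ peaks, and that the $N$-vortex problem with strengths $(-1)^j$ has a non-degenerate equilibrium for every $N$. Without symmetry this was known for $N\le4$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent The subject of this paper is the sinh-Poisson equation
\begin{equation}\label{sp}
-\Delta u=\lambda\,(e^u-e^{-u})\quad\mbox{in }\Om,\qquad u=0\quad\mbox{on }\partial\Om,
\end{equation}
where $\Om\subset\R^2=\C$ is a bounded domain with $C^\infty$ boundary and $\lambda>0$ is small. Its solutions are stream functions of steady ideal flows. They describe the statistical equilibria of many vortices of both signs, see Joyce and Montgomery \cite{jm}.

\medskip

As $\lambda\to0$ the vorticity may concentrate at finitely many points. Let
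$$G(x,y)=-\frac1{2\pi}\log|x-y|+R(x,y)$$
be the Dirichlet Green function of $\Om$. Point vortices of strengths $k_1,\dots,k_L$, placed at distinct points $p_1,\dots,p_L\in\Om$, are in \emph{equilibrium} if $p=(p_1,\dots,p_L)$ is a critical point of the Kirchhoff-Routh function
\begin{equation}\label{kr}
\W_k(p)=\sum_jk_j^2R(p_j,p_j)+\sum_{i\ne j}k_ik_jG(p_i,p_j).
\end{equation}
A solution of \eqref{sp} with $N$ simple peaks concentrates at an equilibrium with $L=N$ and $k_j=\pm1$. If all the signs agree, such equilibria exist for every $N$ when $\Om$ is not simply connected \cite{dkm}. In a general domain the natural choice is $k_j=(-1)^j$, and the following is known.

\medskip

\noindent{\bf Theorem A.} (\cite{bp,bpw,bap}) {\em Let $k_j=(-1)^j$, $j=1,\dots,N$. Assume that $N\le4$, or that $\Om$ has an axis of symmetry. Then $\W_k$ has a critical point, and \eqref{sp} has solutions with $N$ peaks of signs $k_j$ for small $\lambda$.}

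\medskip

To our knowledge the case $N\ge5$ without symmetry has remained open since the work of Bartsch, Pistoia and Weth \cite{bpw}. The obstacle is a resonance. A group of three vortices of one sign and one of the other satisfies $\sum_{i\ne j}k_ik_j=0$. It can therefore shrink to a point while $\W_k$ and its gradient stay bounded, and such a group is present as soon as $N\ge5$. Kuhl \cite{kuhl} treats arbitrary $N$, but under conditions on the strengths which exclude resonant groups. The resonance is visible in \eqref{sp} as well: there are solutions with several bubbles at one point \cite{ew,gp}.

\medskip

Our first result holds in every domain, see Section \ref{sec:proof}.

\begin{theorem}\label{th1}
Let $n\ge1$ and $m\in\{n,n+1\}$. For every small $\lambda>0$ problem \eqref{sp} has a solution $u_\lambda$ such that
$$\lambda\int_\Om e^{u_\lambda}\to8\pi m,\qquad \lambda\int_\Om e^{-u_\lambda}\to8\pi n\qquad\mbox{as }\lambda\to0.$$
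\end{theorem}

\noindent To prove it we separate the two exponentials and consider
\begin{equation}\label{two}
-\Delta u=\lambda_1e^u-\lambda_2e^{-u}\quad\mbox{in }\Om,\qquad u=0\quad\mbox{on }\partial\Om,
\end{equation}
with $\lambda_1,\lambda_2>0$. Throughout the paper
$$V_1=\lambda_1e^u,\quad V_2=\lambda_2e^{-u},\quad V=V_1+V_2,\quad \rho_i=\int_\Om V_i,\quad \|u\|^2=\int_\Om|\nabla u|^2.$$
Given distinct points $p_j\in\Om$ and non-zero integers $k_j$, we set
$$h_j(x)=8\pi\Big(k_jR(x,p_j)+\sum_{i\ne j}k_iG(x,p_i)\Big).$$
The \emph{shadow system} of \eqref{two} is
\begin{equation}\label{sy}
\nabla h_j(p_j)=0,\qquad \partial_z^{\,2|k_j|-1}\big(e^{\sgn(k_j)h_j}\big)(p_j)=0,\qquad j=1,\dots,L.
\end{equation}
Since $\nabla_{p_j}\W_k=\frac{k_j}{4\pi}\nabla h_j(p_j)$, the first equation says that $p$ is an equilibrium. The second one repeats the first if $|k_j|=1$, and is an additional condition if $|k_j|\ge2$. We have the following description of blow up, see Section \ref{sec:shadow} and the Appendix.

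\begin{theorem}\label{th2}
Consider a sequence of solutions of \eqref{two} with $\lambda_1,\lambda_2\to0$ and $\rho_1+\rho_2$ bounded. Along a subsequence there are distinct points $p_1,\dots,p_L\in\Om$, $L\ge0$, and non-zero integers $k_j$ such that:
\begin{itemize}
\item[(i)] $u\to8\pi\sum_jk_jG(\cdot,p_j)$ in $C^1_{loc}(\overline\Om\setminus\{p_1,\dots,p_L\})$ and, as measures on $\overline\Om$,
$$V_1\rightharpoonup4\pi\sum_jk_j(k_j+1)\delta_{p_j},\qquad V_2\rightharpoonup4\pi\sum_jk_j(k_j-1)\delta_{p_j};$$
\item[(ii)] $(k,p)$ solves \eqref{sy};
\item[(iii)] $\displaystyle\frac12\|u\|^2=\rho_1\log\frac1{\lambda_1}+\rho_2\log\frac1{\lambda_2}+O\big(\log(2+\|u\|)\big)$.
\end{itemize}
\end{theorem}

\noindent The quantization in (i) is known, see \cite{os,jwyz}. We include a proof because the same computation gives the second equation in \eqref{sy}. Theorems \ref{th1} and \ref{th2} yield at once:

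\begin{corollary}\label{cor}
For every $\Om$ and every $N\ge2$ system \eqref{sy} has a solution with $\sum k_j^2=N$ and $\sum k_j\in\{0,1\}$.
\end{corollary}

\noindent For $N\le4$ these two conditions force $|k_j|=1$, and we recover the equilibria of Theorem A. To go further, call $\Om$ \emph{regular} if every solution of \eqref{sy} has $|k_j|=1$ for all $j$ and is a non-degenerate critical point of $\W_k$. We fix a domain $\Om_0$ and identify the domains diffeomorphic to it with the smooth embeddings $\overline\Om_0\to\C$. With the $C^\infty$ topology these form a Baire space.

\begin{theorem}\label{th3}
The regular domains form a residual set.
\end{theorem}

\noindent We can now state the main result on point vortices.

\begin{theorem}\label{th4}
Let $\Om$ be regular and let $N\ge2$. Then the $N$-vortex problem with strengths $(-1)^j$ has a non-degenerate equilibrium. Moreover, let $m=\lceil N/2\rceil$ and $n=\lfloor N/2\rfloor$. Along a subsequence of any sequence $\lambda\to0$, the solutions of Theorem \ref{th1} satisfy
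$$\lambda e^{u_\lambda}\rightharpoonup8\pi\sum_{j=1}^m\delta_{p_j},\qquad \lambda e^{-u_\lambda}\rightharpoonup8\pi\sum_{j=m+1}^N\delta_{p_j},$$
with $N$ distinct points $p_j\in\Om$.

For each $N$, the domains in which there is a non-degenerate equilibrium with strengths $(-1)^j$ form an open and dense set.
\end{theorem}

\begin{remark}
Theorem \ref{th1} and Corollary \ref{cor} need no assumption on $\Om$. On the other hand, we do not prove that equilibria with strengths $(-1)^j$ exist in \emph{every} domain when $N\ge5$. Corollary \ref{cor} shows that this can fail only if \eqref{sy} has a solution with some $|k_j|\ge2$, in which case the system has more equations than unknowns.
\end{remark}

The strategy comes from the work of Jevnikar, Wei and Yang \cite{jwy} on the two-parameter mean field equation on closed surfaces; see \cite{lwy,llwyz} for the Toda system. There, the jump of the degree across a critical mass is carried by bubbling solutions. These are governed by a shadow system, which transversality makes non-degenerate, and the jump is computed from that system.

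We use this correspondence in the opposite direction. We prove that a jump occurs at the corner $(\rho_1,\rho_2)=(8\pi m,8\pi n)$ and deduce that the shadow system is solvable. The degree is too coarse for this purpose: in a disc the equilibria come in circles, which contribute nothing to it. We measure the jump by the mod $2$ homology of four sublevel sets surrounding the corner.

Two facts show that this jump is not trivial. The first is that a sublevel contracts once one more bubble is allowed, as for the barycenter spaces of Bahri and Coron \cite{bc}. The second is that one of the four sets is invariant under the exchange of the two signs, so it cannot be acyclic. Such a symmetry was used in \cite{jev,mr} to find the parity of the degree.

\medskip

Section \ref{sec:shadow} derives the shadow system and contains the proof of Theorem \ref{th3}. Section \ref{sec:red} introduces a family of reduced functionals and locates their critical values. Theorems \ref{th1} and \ref{th4} are proved in Section \ref{sec:proof}. The energy expansion of Theorem \ref{th2} is established in the Appendix.

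\section{The concentration phenomenon and the shadow system}\label{sec:shadow}

We first prove parts (i) and (ii) of Theorem \ref{th2}, and then study \eqref{sy} under perturbations of the domain. We omit the index of the sequence and pass to subsequences freely.

If $u$ solves \eqref{two} then $\nabla V=-\Delta u\,\nabla u$. Hence every holomorphic vector field $X$ satisfies the Pohozaev identity
\begin{equation}\label{poho}
\operatorname{div}\Big((X\cdot\nabla u)\nabla u-\frac12|\nabla u|^2X+VX\Big)=V\operatorname{div}X.
\end{equation}

\medskip

\noindent{\em Proof of Theorem \ref{th2}, parts (i) and (ii).}

\emph{Step 1: concentration.} Let $V\rightharpoonup\mu$ on $\overline\Om$, and let $\Sigma$ be the finite set of points $p$ with $\mu(\{p\})\ge\pi$. A point $p\in\overline\Om\setminus\Sigma$ is the center of a disc $B$ with $\int_{B\cap\Om}V\le\pi$. We have $0<G(x,y)\le\frac1{2\pi}\log(\operatorname{diam}\Om/|x-y|)$. Green's formula and Jensen's inequality then give, as in \cite{bm},
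$$e^{2|u(x)|}\le C+C\int_{B\cap\Om}\frac{V(y)}{|x-y|}\,dy\qquad\mbox{on }\tfrac12B\cap\Om.$$
Thus $e^{|u|}$ is bounded in $L^2$ near $p$. By Green's formula again $u$ is bounded near $p$, so $V\to0$ uniformly there. Since $G(x,\cdot)$ vanishes on $\partial\Om$, we get
$$u\to\psi=8\pi\sum_{p\in\Sigma\cap\Om}k_pG(\cdot,p)\qquad\mbox{in }C^1_{loc}(\overline\Om\setminus\Sigma),$$
where $8\pi k_p\in\R$ is the mass at $p$ of the limit of $V_1-V_2$.

\emph{Step 2: the boundary.} Suppose $p\in\Sigma\cap\partial\Om$. Let $\chi$ be a conformal map, smooth up to $\partial\Om$, which straightens the boundary near $p$ onto the real axis, with $\chi(p)=0$. The field $X=\chi/\chi'$ is holomorphic and tangent to $\partial\Om$, with $X(p)=0$ and $\operatorname{div}X(p)=2$.

Integrate \eqref{poho} on $B_r(p)\cap\Om$. The flux through $\partial\Om$ vanishes, because $X\cdot\nabla u=0$ there. As $\psi$ is smooth near $p$, the remaining flux tends to a limit which is $O(r^2)$. So $\mu(\{p\})=0$, a contradiction. Therefore $\Sigma\subset\Om$.

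\emph{Step 3: the masses.} Near $p\in\Sigma$ write $\psi=-4k\log|x-p|+h$, with $k=k_p$ and $h$ harmonic. Integrate \eqref{poho} on $B_r(p)$, pass to the limit, and let $r\to0$. The choice $X=x-p$ gives $\mu(\{p\})=8\pi k^2$, so that $k\ne0$. Constant fields give $k\nabla h(p)=0$. The local masses of $V_1$ and $V_2$ have sum $8\pi k^2$ and difference $8\pi k$, as claimed in (i).

\emph{Step 4: the monodromy.} We use the classical zero curvature form of the equation, see \cite{bob}. For $\zeta\in\C\setminus\{0\}$ set
$$A=\begin{pmatrix}\frac12u_z&\zeta\\ \zeta&-\frac12u_z\end{pmatrix},\qquad B=-\frac1{8\zeta}\begin{pmatrix}0&V_1\\ V_2&0\end{pmatrix}.$$
Then $A_{\bar z}-B_z+[A,B]=\frac18(\Delta u+V_1-V_2)\operatorname{diag}(1,-1)=0$. Since $u$ is smooth in the whole disc $B_r(p)$, the system $d\Phi=(A\,dz+B\,d\bar z)\Phi$ has trivial monodromy along $\partial B_r(p)$. On this circle $B\to0$ and $u_z\to\psi_z$ uniformly. Hence
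$$\frac{d\Phi}{dz}=\begin{pmatrix}\frac12\psi_z&\zeta\\ \zeta&-\frac12\psi_z\end{pmatrix}\Phi$$
has trivial monodromy around $p$ for all $\zeta\neq0$, and by continuity for all $\zeta$.

Let $F=-2k\log(z-p)+g$, where $g$ is holomorphic and $g'=h_z$, so that $F'=\psi_z$. For $\zeta=0$ a fundamental matrix is $\operatorname{diag}(e^{F/2},e^{-F/2})$. It must be single valued, so $k\in\Z$. Differentiating the monodromy at $\zeta=0$ we obtain
\begin{equation}\label{res}
\oint_{\partial B_r(p)}e^{F}dz=\oint_{\partial B_r(p)}e^{-F}dz=0.
\end{equation}
Up to a constant, $h=g+\bar g$. Therefore \eqref{res} is equivalent to $\partial_z^{2|k|-1}e^{\sgn(k)h}(p)=0$, which completes \eqref{sy}.
\hfill$\square$

\medskip

Conditions of trivial monodromy such as \eqref{res} are familiar from \cite{dg}, and from the theory of vortex equilibria in the whole plane \cite{hv}. The generic Morse property of $\W_k$ was studied in \cite{bmp}. What we need in addition is that the second equation in \eqref{sy} generically has no solution when $|k_j|\ge2$.

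\medskip

\noindent{\em Proof of Theorem \ref{th3}.} Fix $k=(k_1,\dots,k_L)$ and a compact set $K$ of configurations of $L$ distinct points of $\Om_0$. Consider the embeddings for which, in the image of $K$,
\begin{itemize}
\item system \eqref{sy} has no solution, in the case $\max|k_j|\ge2$;
\item all critical points of $\W_k$ are non-degenerate, in the case $\max|k_j|=1$.
\end{itemize}
They form an open set, because $R$ and its derivatives depend continuously on the embedding. Countably many pairs $(k,K)$ suffice, so we only have to prove density.

Given $\Om$, let $\mathcal P$ be the space of complex polynomials of degree at most $2\sum k_j^2$. For $P\in\mathcal P$ put $\phi_P(z)=\int_0^ze^{P}$. If $P$ is small, $\phi_P$ is a conformal embedding of $\overline\Om$ close to the identity. We pull back the problem on $\phi_P(\Om)$ to $\Om$. The Green function is invariant, so $\W_k$ becomes $\W_k+\frac1{2\pi}\sum k_j^2\operatorname{Re}P(p_j)$. The form $e^{\pm F}dz$ in \eqref{res} becomes $e^{\pm F+P}dz$. Hence the shadow system of $\phi_P(\Om)$ reads
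\begin{equation}\label{syP}
\partial_zh_j(p_j)+k_jP'(p_j)=0,\qquad \partial_z^{2|k_j|-1}\big(e^{\sgn(k_j)h_j+P}\big)(p_j)=0,
\end{equation}
where $h_j$ refers to $\Om$.

Suppose $|k_1|\ge2$. Keep the first equation in \eqref{syP} for all $j$ and the second one for $j=1$. By Hermite interpolation, the numbers $P'(p_1),\dots,P'(p_L)$ and $P^{(2|k_1|-1)}(p_1)$ can be varied independently. The derivative of our $L+1$ complex equations with respect to these numbers is triangular and invertible. So their solutions $(p,P)$ form a manifold of real dimension $\dim_\R\mathcal P-2$, whose projection to $\mathcal P$ has measure zero.

If all $|k_j|=1$, the first $L$ equations define a submersion in the same way. By Sard's theorem their solutions are non-degenerate for almost every $P$. In both cases $P$ can be taken arbitrarily small.
\hfill$\square$

\section{Analysis of the reduced functional}\label{sec:red}

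Here we set up the variational problem and prove the estimates needed in the next section. We fix $m,n$ as in Theorem \ref{th1} and put
$$\eta=\frac1{8(m+1)},\qquad I=[\eta,1-\eta].$$
For $T$ large and $s\in I$ we take
$$\lambda_1=e^{-sT},\qquad\lambda_2=e^{-(1-s)T}.$$
Thus \eqref{sp} corresponds to $s=\frac12$ and $\lambda=e^{-T/2}$. The solutions of \eqref{two} are the critical points in $H^1_0(\Om)$ of
$$J_s(u)=\frac12\|u\|^2-F_s(u),\qquad F_s(u)=\int_\Om\big(\lambda_1e^u+\lambda_2e^{-u}\big).$$
By the Moser-Trudinger inequality $F_s$ is smooth and its gradient is compact. Let $S$ be the unit sphere of $H_0^1(\Om)$. Following the Nehari method \cite{sw}, for $w\neq0$ we define
$$\Psi_s(w)=\max_{t\ge0}J_s(tw).$$
This function is homogeneous of degree zero, and
\begin{equation}\label{sym}
\Psi_{1-s}(-w)=\Psi_s(w).
\end{equation}

\begin{lemma}\label{le:neh}
For $T$ large and $(w,s)\in S\times I$ the following holds.
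\begin{itemize}
\item[(i)] $\Psi_s(w)\ge1$ and the maximum is attained at a unique $u=tw$, with $t>1$. Moreover $\Psi$ is smooth on $S\times I$, with
$$\nabla_w\Psi_s=\|u\|\,\nabla J_s(u),\qquad\partial_s\Psi_s=T(\rho_1-\rho_2).$$
\item[(ii)] $\|u\|^2\le4\Psi_s(w)$ and $\rho_1+\rho_2\le16\,\Psi_s(w)/(\eta T)$.
\item[(iii)] For fixed $T$, a sequence $(w,s)$ along which $\Psi$ is bounded and $\nabla_w\Psi\to0$ has a convergent subsequence.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\varphi(t)=F_s(tw)$. As $T\to\infty$, $\varphi$ and $\varphi'$ tend to zero uniformly for $t\le2$ and $(w,s)\in S\times I$. So $J_s(2w)\ge1$, while $J_s(tw)\le\frac12$ for $t\le1$. Also $J_s(tw)\to-\infty$ as $t\to\infty$.

From $x^2e^x\ge2xe^x-C$ we get $t^2\varphi''\ge2t\varphi'-o(1)$. At a critical point $t\ge1$ of $J_s(tw)$ we have $\varphi'=t$, hence $\varphi''>1$. Every such point is thus a non-degenerate maximum, and there is only one. The implicit function theorem gives (i).

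For (ii) we use $xe^x\ge ae^x-e^a$ with $a=\eta T/2$:
$$\|u\|^2=\int_\Om u(V_1-V_2)\ge\frac{\eta T}2(\rho_1+\rho_2)-1.$$
Hence $\rho_1+\rho_2\le4\|u\|^2/(\eta T)\le\frac14\|u\|^2$, and (ii) follows from $\Psi_s(w)=\frac12\|u\|^2-\rho_1-\rho_2$.

In (iii), $u$ is bounded by (ii) and $\nabla J_s(u)\to0$ by (i). We conclude by the compactness of $\nabla F_s$.
\end{proof}

For $\alpha,\beta\in\R$ write
$$\ell_{\alpha,\beta}(s)=\alpha s+\beta(1-s).$$
The next lemma says that the critical values of $\Psi_s/(8\pi T)$ follow the lines $\ell_{\alpha,\beta}$ with integer $\alpha,\beta$, both in height and in slope.

\begin{lemma}\label{le:val}
Let $T\to\infty$ and $s_T\to s$. Let $w_T$ be critical for $\Psi_{s_T}$, with $\Psi_{s_T}(w_T)\le CT$. Along a subsequence there are integers $m',n'\ge0$ such that
$$(\rho_1,\rho_2)\to8\pi(m',n'),\qquad\frac{\Psi_{s_T}(w_T)}{8\pi T}\to\ell_{m',n'}(s),\qquad\frac{\partial_s\Psi_{s_T}(w_T)}{8\pi T}\to m'-n'.$$
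\end{lemma}

\begin{proof}
By Lemma \ref{le:neh} the corresponding $u$ solves \eqref{two}, with bounded masses and $\|u\|^2\le CT$. The first limit follows from Theorem \ref{th2} (i), the second from Theorem \ref{th2} (iii), and the third from Lemma \ref{le:neh} (i).
\end{proof}

We now estimate the cost of adding a bubble. Fix $\kappa>0$ with $\kappa(m+2)<\eta/4$, and let $\gamma=(1+\kappa)^{1/5}$. The flow of an inward pointing vector field, run for a short time, gives embeddings $\phi_t:\overline\Om\to\overline\Om$, $t\in[0,1]$, with $\phi_0=\mathrm{id}$ and $\phi_1(\overline\Om)\subset\Om$. Let $E_tu=u\circ\phi_t^{-1}$, extended by zero. If the time is short enough then
\begin{equation}\label{shr}
\|E_tu\|^2\le\gamma\|u\|^2,\qquad F_s(E_tu)\ge\gamma^{-1}F_s(u).
\end{equation}
Choose two disjoint discs $B_r(x_1),B_r(x_2)$ in $\Om\setminus\phi_1(\overline\Om)$ and set
$$v_1(s)=\min\Big\{\log^+\frac r{|x-x_1|},\frac{sT}2\Big\},\qquad v_2(s)=-\min\Big\{\log^+\frac r{|x-x_2|},\frac{(1-s)T}2\Big\}.$$

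\begin{lemma}\label{le:add}
Let $T$ be large. Let $w\in S$, $s\in I$, $t\in[0,1]$, and let $\xi_0,\xi_1,\xi_2\ge0$ have sum $1$. Then
$$\Psi_s(E_tw)\le(1+\kappa)\big(\Psi_s(w)+1\big),$$
$$\Psi_s\big(\xi_0E_1w+\xi_1v_1+\xi_2v_2\big)\le(1+\kappa)\Psi_s(w)\mathbf 1_{\xi_0>0}+8\pi T\big(s\mathbf 1_{\xi_1>0}+(1-s)\mathbf 1_{\xi_2>0}+\kappa\big).$$
\end{lemma}

\begin{proof}
For $\theta\ge1$ and $x\in\R$ one has $e^{\theta x}\ge\theta^3(e^x-e^3)$. So $F_s(\theta u)\ge\theta^3(F_s(u)-1)$ for large $T$. Taking $\theta=\gamma^2$ and using \eqref{shr}, we find
$$J_s(\gamma^2E_tu)\le\gamma^5\big(J_s(u)+1\big)\qquad\mbox{for all }u.$$
This proves the first inequality.

Next let $a=sT$. Then $\|v_1\|^2=\pi a$, and $v_1=a/2$ on a disc of radius $re^{-a/2}$. Therefore
$$J_s(\tau v_1)\le\frac\pi2a\tau^2-\pi r^2e^{(\tau-4)a/2}\qquad\mbox{for }\tau\ge0,$$
and so $\Psi_s(v_1)\le8\pi sT+o(T)$. In the same way $\Psi_s(v_2)\le8\pi(1-s)T+o(T)$.

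Finally, if $u,v$ have disjoint supports then $J_s(u+v)=J_s(u)+J_s(v)+F_s(0)$. Hence $\Psi_s(u+v)\le\Psi_s(u)+\Psi_s(v)+1$, and the second inequality follows.
\end{proof}

\section{Proof of the main Theorems \ref{th1} and \ref{th4}}\label{sec:proof}

We compare four sublevel sets, one for each vertex of a square containing $(m,n)$. Homology is always reduced singular homology with coefficients in $\Z_2$. Set
$$\alpha_-=m-\tfrac12,\qquad\beta_-=\begin{cases}n-\frac12&\mbox{if }m=n,\\[2pt] n-\frac34&\mbox{if }m=n+1,\end{cases}\qquad\alpha_+=\alpha_-+\tfrac54,\qquad\beta_+=\beta_-+\tfrac54.$$
These four numbers lie in $[\frac14,m+1]$, at distance at least $\frac14$ from $\Z$. The only integer point of the square $Q=[\alpha_-,\alpha_+]\times[\beta_-,\beta_+]$ is $(m,n)$.

For $s\in\R$ let $\bar s$ be the point of $I$ closest to $s$. Given a positive continuous function $\ell$ on $I$, we define on $S\times\R$
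$$f_\ell(w,s)=\log\frac{\Psi_{\bar s}(w)}{8\pi T\,\ell(\bar s)}-|s-\bar s|,\qquad Y(\ell)=\{f_\ell<0\}.$$
The term $|s-\bar s|$ will prevent critical points from appearing at the ends of $I$. We write
$$\ell_{\pm\pm}=\ell_{\alpha_\pm,\beta_\pm},\qquad Y_{\pm\pm}=Y(\ell_{\pm\pm}),$$
where the first sign refers to $\alpha$ and the second to $\beta$. These sets are open and non-empty, and
$$Y_{+-}\cap Y_{-+}=Y\big(\min\{\ell_{+-},\ell_{-+}\}\big),\qquad Y_{+-}\cup Y_{-+}=Y\big(\max\{\ell_{+-},\ell_{-+}\}\big).$$
The first step shows that without solutions of masses close to $8\pi(m,n)$ there is no jump at the corner.

\begin{proposition}\label{pr:jump}
Let $\varepsilon>0$ and let $T$ be large. Assume that \eqref{sp}, with $\lambda=e^{-T/2}$, has no solution with $|\rho_1-8\pi m|+|\rho_2-8\pi n|<\varepsilon$. Then the inclusions
\begin{equation}\label{inc}
Y_{--}\subset Y_{+-}\cap Y_{-+},\qquad Y_{+-}\cup Y_{-+}\subset Y_{++}
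\end{equation}
induce isomorphisms in homology.
\end{proposition}

\begin{proof}
Call a continuous function $\ell$ \emph{admissible} if
$$\ell=\ell_{\alpha,\beta}\ \mbox{ on }[\eta,\tfrac12],\qquad\ell=\ell_{\alpha',\beta'}\ \mbox{ on }[\tfrac12,1-\eta],$$
with $(\alpha,\beta),(\alpha',\beta')\in Q$, $\beta\in\{\beta_-,\beta_+\}$ and $\alpha'\in\{\alpha_-,\alpha_+\}$. These functions form a compact family. We have $\ell_{-+}-\ell_{+-}=\frac54(1-2s)$. It follows that the segment from $\ell_{--}$ to $\min\{\ell_{+-},\ell_{-+}\}$ consists of admissible functions, and so does the segment from $\max\{\ell_{+-},\ell_{-+}\}$ to $\ell_{++}$.

For admissible $\ell$ the function $f_\ell$ is smooth, except across $s=\eta,\frac12,1-\eta$. Let $\partial_sf_\ell$ be the closed interval between its two one-sided derivatives in $s$. A point is called \emph{critical} if $\nabla_wf_\ell=0$ and $0\in\partial_sf_\ell$.

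\medskip

\emph{Step 1: for $T$ large, no admissible $f_\ell$ has a critical point at level zero.} Suppose that $(w_T,s_T)$ are such points for some $\ell_T$, with $T\to\infty$. Then $s_T\in I$, because $|\partial_sf_\ell|=1$ outside $I$. We may assume $s_T\to s$ and $\ell_T\to\ell$. Lemma \ref{le:val} gives integers $m',n'\ge0$ with
\begin{equation}\label{height}
\ell_{m',n'}(s)=\ell(s).
\end{equation}
At level zero and inside $I$ we have $\Psi\,\partial_sf_\ell=\partial_s\Psi-8\pi T\ell'$. Along a subsequence one of the following cases occurs.

(a) $\eta<s_T<\frac12$. Then $m'-n'=\alpha-\beta$. Together with \eqref{height} this gives $n'=\beta$, which is not an integer. The case $\frac12<s_T<1-\eta$ is symmetric.

(b) $s_T=\eta$. The left derivative of $f_{\ell_T}$ equals $1$, so the right derivative is not positive. Hence $m'-n'\le\alpha-\beta$, and \eqref{height} gives $n'\ge\beta$. On the other hand, \eqref{height} and $m'\ge0$ give
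$$n'\le\beta+\frac{\eta\alpha}{1-\eta}<\beta+\frac14.$$
No integer satisfies both bounds. The case $s_T=1-\eta$ is symmetric.

(c) $s_T=\frac12$. Then $m'-n'$ lies between $\alpha-\beta$ and $\alpha'-\beta'$, while $m'+n'=\alpha+\beta=\alpha'+\beta'$. So $(m',n')$ belongs to the segment joining $(\alpha,\beta)$ to $(\alpha',\beta')$. It lies in $Q$, and therefore equals $(m,n)$. We have found solutions of \eqref{sp} whose masses tend to $8\pi(m,n)$, against our assumption.

\medskip

\emph{Step 2: the deformation.} Fix $T$. By Step 1 and Lemma \ref{le:neh} (iii) there is $\delta>0$ such that, for all admissible $\ell$,
$$\|\nabla_wf_\ell\|+\operatorname{dist}(0,\partial_sf_\ell)\ge\delta\qquad\mbox{on }\{|f_\ell|\le\delta\}.$$
Near each point of this set there is a vector field of norm at most one along which every smooth piece of $f_\ell$ meeting that point decreases at rate at least $\delta/4$. Gluing these fields by a partition of unity gives a pseudo-gradient flow, as in \cite{chang}. Hence $\{f_\ell<c\}\subset\{f_\ell<c'\}$ is a homotopy equivalence whenever $-\delta<c<c'<\delta$.

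Let $\ell\le\tilde\ell$ be admissible and so close that $f_\ell\le f_{\tilde\ell}+\delta/2$. Then
$$\{f_{\tilde\ell}<-\delta/2\}\subset Y(\ell)\subset Y(\tilde\ell)\subset\{f_\ell<\delta/2\}.$$
The composition of the first two inclusions is a homotopy equivalence, and so is the composition of the last two. Thus $Y(\ell)\subset Y(\tilde\ell)$ induces an isomorphism. We conclude by subdividing the two segments of admissible functions described above.
\end{proof}

The second step uses the bubbles $v_1$ and $v_2$.

\begin{proposition}\label{pr:cone}
Let $T$ be large. If the inclusions \eqref{inc} induce isomorphisms in homology, then $Y_{--}$ and $Y_{-+}$ are acyclic.
\end{proposition}

\begin{proof}
Let $\triangle$ be the triangle of the points $\xi=(\xi_0,\xi_1,\xi_2)$, with vertices $e_0,e_1,e_2$. Write $[u]=u/\|u\|$ and define
$$\mathcal H(w,s,\xi)=\big([\xi_0E_1w+\xi_1v_1(\bar s)+\xi_2v_2(\bar s)],\,s\big).$$
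On the edge $[e_1,e_2]$ this map does not depend on $w$, and we denote it by $\mathcal K(s,\xi)$.

Changing the first sign from $-$ to $+$ raises $\ell_{\pm\pm}$ by $\frac54s$. Changing the second sign raises it by $\frac54(1-s)$. By Lemma \ref{le:add} and the choice of $\kappa$ we get the following.
\begin{itemize}
\item The homotopy $([E_tw],s)$ maps $Y_{--}$ into $Y_{+-}\cap Y_{-+}$, and $Y_{-+}$ into $Y_{++}$.
\item $\mathcal H$ maps $Y_{--}\times[e_0,e_1]$ into $Y_{+-}$, and $Y_{--}\times[e_0,e_2]$ into $Y_{-+}$. It maps $Y_{--}\times\triangle$ and $Y_{-+}\times[e_0,e_1]$ into $Y_{++}$.
\item $\mathcal K$ maps $\R\times\{e_1\}$ into $Y_{+-}$, $\R\times\{e_2\}$ into $Y_{-+}$, and $\R\times[e_1,e_2]$ into $Y_{++}$.
\end{itemize}

Let $z$ be a reduced cycle in $Y_{--}$. Its projection to $\R$ is the boundary of a chain $y$. The cycle $z'=\mathcal H(z\times e_0)$ is homologous to $z$ in $Y_{+-}\cap Y_{-+}$. The chains
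$$c_i=\mathcal H(z\times[e_0,e_i])+\mathcal K(y\times e_i),\qquad i=1,2,$$
lie in $Y_{+-}$ and $Y_{-+}$ respectively, and $\partial c_1=\partial c_2=z'$. Moreover
$$c_1+c_2=\partial\big(\mathcal H(z\times\triangle)+\mathcal K(y\times[e_1,e_2])\big).$$
So $c_1+c_2$ bounds in $Y_{++}$. By assumption it bounds in $Y_{+-}\cup Y_{-+}$ too. The Mayer-Vietoris connecting homomorphism sends its class to the class of $z'$. Hence $z$ bounds in $Y_{+-}\cap Y_{-+}$ and, by assumption, in $Y_{--}$. This proves that $Y_{--}$ and $Y_{+-}\cap Y_{-+}$ are acyclic.

The Mayer-Vietoris sequence now shows that $H_*(Y_{-+})$ injects into $H_*(Y_{+-}\cup Y_{-+})\cong H_*(Y_{++})$. But the inclusion $Y_{-+}\subset Y_{++}$ is null-homotopic. Indeed, we first apply $E_t$, then $\mathcal H$ along $[e_0,e_1]$, and finally we contract the curve $\mathcal K(\R\times\{e_1\})$. So $Y_{-+}$ is acyclic.
\end{proof}

The last step uses the symmetry \eqref{sym}.

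\begin{lemma}\label{le:bu}
If $\ell$ is a positive constant, then $Y(\ell)$ is not acyclic.
\end{lemma}

\begin{proof}
By \eqref{sym}, $(w,s)\mapsto(-w,1-s)$ is a free involution of $Y(\ell)$. Let $\Pi_d$ be the orthogonal projection on the first $d$ Dirichlet eigenfunctions of $\Om$. We claim that, for some $d$, $\Pi_dw\ne0$ whenever $(w,\frac12)\in Y(\ell)$.

Otherwise there are $w_d\in S$ with $w_d\rightharpoonup0$ and $\Psi_{1/2}(w_d)$ bounded. But $J_{1/2}(tw_d)\to\frac12t^2-F_{1/2}(0)$ for every $t$, so $\Psi_{1/2}(w_d)\to\infty$. This proves the claim.

Thus $(w,s)\mapsto(\Pi_dw,s-\frac12)$ is an odd map from $Y(\ell)$ to $\R^{d+1}\setminus\{0\}$. By the homological Borsuk-Ulam theorem \cite{wal}, a space with a free involution whose reduced $\Z_2$-homology vanishes up to degree $d$ has no odd map to $S^d$.
\end{proof}

\noindent{\em Proof of Theorem \ref{th1}.} Suppose the theorem is false. Then for some $\varepsilon>0$ the assumption of Proposition \ref{pr:jump} holds for arbitrarily large $T$. For such $T$, the sets $Y_{--}$ and $Y_{-+}$ are acyclic by Proposition \ref{pr:cone}.

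If $m=n$, then $\ell_{--}\equiv n-\frac12$. If $m=n+1$, then $\ell_{-+}\equiv n+\frac12$. In both cases we contradict Lemma \ref{le:bu}.
\hfill$\square$

\medskip

\noindent{\em Proof of Corollary \ref{cor} and of Theorem \ref{th4}.} Let $m=\lceil N/2\rceil$ and $n=\lfloor N/2\rfloor$. We apply Theorem \ref{th2} to the solutions of Theorem \ref{th1} and obtain a solution of \eqref{sy} with
$$\sum k_j^2=m+n=N,\qquad\sum k_j=m-n.$$
This is Corollary \ref{cor}.

If $\Om$ is regular, then all $|k_j|=1$. So there are $N$ distinct points, $m$ with strength $1$ and $n$ with strength $-1$, and they form a non-degenerate critical point of $\W_k$. Since $\W_{-k}=\W_k$, after relabeling this is an equilibrium with strengths $(-1)^j$. The convergence of the measures is Theorem \ref{th2} (i).

Finally, non-degenerate critical points persist under small perturbations of the domain, and regular domains are dense by Theorem \ref{th3}. This gives the last assertion.
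\hfill$\square$

\section{Appendix: proof of part (iii) of Theorem \ref{th2}}

The point of the estimate is that it holds for arbitrary towers and clusters of bubbles. If $L=0$ then $u\to0$ in $C^1(\overline\Om)$ and there is nothing to prove. So we assume $L\ge1$, and hence $\int_\Om V>\pi$. By part (i) there is $r_0\in(0,1)$ such that $V\le1$ within distance $2r_0$ of $\partial\Om$. All constants below are independent of the index of the sequence.

\medskip

\emph{Step 1: the scales.} For $x\in\overline\Om$ define $\varrho(x)$ by $\int_{B_{\varrho(x)}(x)\cap\Om}V=\pi$. This function is $1$-Lipschitz, and $\varrho>r_0$ within distance $r_0$ of $\partial\Om$.

We recall a consequence of \cite[Theorem 1]{bm}: if $-\Delta v\le e^v$ in $B_r$ and $\int_{B_r}e^v\le\pi$, then $e^v\le Cr^{-2}$ in $B_{r/2}$. It applies to $v=\log V_i$, so that $V\le C\varrho^{-2}$ in $\Om$. We have $|\nabla_xG|\le C|x-y|^{-1}$. Splitting Green's formula at $|x-y|=\varrho(x)/2$, we then get $|\nabla u|\le C/\varrho$.

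Choose points $x_1,x_2,\dots$ as follows. The point $x_j$ minimizes $\varrho$ among those $x$ for which the open disc $B_{\varrho(x)}(x)$ is disjoint from the discs already chosen. Put $r_j=\varrho(x_j)$. Each disc carries mass $\pi$, so the process stops after a bounded number of steps. Every disc $B_{\varrho(x)}(x)$ meets a chosen disc with $r_j\le\varrho(x)$. Therefore
$$d(x):=\min_j\big(|x-x_j|+r_j\big)\le3\varrho(x),$$
and
\begin{equation}\label{pt}
V\le Cd^{-2},\qquad|\nabla u|\le Cd^{-1}.
\end{equation}
By the Cauchy-Schwarz and Moser-Trudinger inequalities, $\pi\le\sqrt\pi\,r_j\|V\|_{L^2}\le Cr_je^{C\|u\|^2}$. Consequently
\begin{equation}\label{Lam}
\Lambda:=2+\int_\Om d^{-2}\le C\big(1+\|u\|^2\big).
\end{equation}

\medskip

\emph{Step 2: the Dirichlet energy.} We claim that
\begin{equation}\label{dir}
\|u\|^2=4\int_\Om V\log\frac1d+O(1).
\end{equation}
Let $\mathcal R$ be the set of $r\in(0,r_0)$ such that $[r/10,10r]$ contains none of the numbers $r_j$ and $|x_i-x_j|$. It has a bounded number of components, and $(0,r_0)\setminus\mathcal R$ has bounded measure with respect to $dr/r$.

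For $r\in\mathcal R$, the points $x_j$ with $r_j<r/10$ split into groups of diameter less than $r/10$, at mutual distance greater than $10r$. The groups are constant on each component of $\mathcal R$, and on each component we choose one center in every group. Let $D_r\subset\Om$ be the union of the discs of radius $r$ around the centers. Then
\begin{equation}\label{Dr}
\{d<r/2\}\subset D_r\subset\{d<2r\}.
\end{equation}
The circles forming $\partial D_r$, $r\in\mathcal R$, sweep out a bounded number of disjoint annuli. We call their union $\mathcal A$.

By \eqref{Dr}, a point $x$ lies in $\mathcal A$ as soon as $[d(x)/4,4d(x)]\subset\mathcal R$. So outside $\mathcal A$ the values of $d$ lie in a bounded number of intervals, each with a bounded ratio of endpoints. Since $\{d<r\}$ has area at most $Cr^2$, \eqref{pt} gives
$$\int_{\Om\setminus\mathcal A}|\nabla u|^2=O(1).$$

On one of the annuli, let $\bar u$ be the average of $u$ over the concentric circles and let $u_\tau$ be its tangential derivative. By \eqref{pt} and \eqref{Dr} we have $|\nabla u|\le C/r$ on the circle of radius $r$, and thus $|u-\bar u|\le C$. Integrating by parts on the annulus,
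$$\int u_\tau^2\le\int|\nabla(u-\bar u)|^2=\int(u-\bar u)(V_1-V_2)+O(1)=O(1).$$
The identity \eqref{poho}, with the radial field on each disc of $D_r$, reads
$$\int_{\partial D_r}\big(|\nabla u|^2-2u_\tau^2\big)=\frac4r\int_{D_r}V-2\int_{\partial D_r}V.$$
Integrating over $r\in\mathcal R$ and using \eqref{Dr}, we find
$$\int_{\mathcal A}|\nabla u|^2=4\int_{\mathcal R}\Big(\int_{D_r}V\Big)\frac{dr}r+O(1)=4\int_\Om V\log\frac1d+O(1).$$
This proves \eqref{dir}.

\medskip

\emph{Step 3: the entropy.} By \eqref{pt}, $\int_\Om V_i\log(V_id^2)\le C$. For a lower bound we use $y\log y\ge-y\log\Lambda-1/\Lambda$ with $y=V_id^2$. Multiplying by $d^{-2}$ and integrating gives $\int_\Om V_i\log(V_id^2)\ge-\rho_i\log\Lambda-1$. Hence, by \eqref{dir},
$$\sum_{i=1}^2\int_\Om V_i\log V_i=2\int_\Om V\log\frac1d+O(\log\Lambda)=\frac12\|u\|^2+O(\log\Lambda).$$
On the other hand, testing \eqref{two} with $u$,
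$$\|u\|^2=\int_\Om u(V_1-V_2)=\sum_{i=1}^2\Big(\rho_i\log\frac1{\lambda_i}+\int_\Om V_i\log V_i\Big).$$
The last two identities and \eqref{Lam} give part (iii).
\hfill$\square$

\end{document}
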